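# Hodge uniformization and finiteness for equations of type DN

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golyshev and Stienstra proved that a generic operator of type DN is irreducible, and asked which DN operators come from variations of Hodge structure. We treat all DN operators with distinct singular points, in every order $N\ge2$. Each has differential Galois group $\mathrm{Sp}_N$ or $\mathrm O_N$. For every set of $N+1$ singular points, exactly one underlies a variation of Hodge structure. Up to affine changes of variable, only finitely many of order $N$ underlie an integral variation.

## 1. Introduction

Fix $N\ge2$, and put $m=\lfloor N/2\rfloor$ and $\partial=d/dt$. By [GS, 4.3 and 4.9], the operators of type DN (in the form $DN_{\infty,1}$) are the operators

$$L=\sum_{k=0}^Nc_k(t)\partial^k=(t\partial)^Nt+\sum_{0\le a\le b\le N}c_{ab}\,t^a\partial^b \tag{1}$$

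whose formal adjoint satisfies $L^\vee=(-1)^NL$. The *symbol* $\chi=c_N$ is the characteristic polynomial of the matrix $A$ defining $L$. It can be any monic polynomial of degree $N+1$. By [GS, 4.11], the DN operators with a given symbol form an affine space of dimension $\lfloor N^2/4\rfloor$.

Call $L$ *nondegenerate* if $\chi$ is squarefree, and put $X_\chi=\mathbb C\setminus\chi^{-1}(0)$. The substitutions $t\mapsto at+b$, followed by division by $a$, preserve the class of DN operators. We call this *affine equivalence*.

### Previous results

Golyshev and Stienstra proved that nondegenerate DN operators are Fuchsian with quasi-unipotent local monodromy [GS, 5.9]. They proved irreducibility on an unspecified Zariski open set [GS, 6.10]. In their introduction they ask which DN operators come from variations of Hodge structure, and say that they know no general way to tell.

Orders $2$ and $3$ are governed by classical uniformization, since D3 operators are symmetric squares. Beauville classified the semistable elliptic families with four singular fibres [Be]; see [BL] for a recent treatment. Modular D2 and D3 equations are studied in [Go, GV]. Possible Galois groups of operators of Calabi–Yau type are discussed in [Bo].

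In arbitrary rank, Deligne proved that a *fixed* curve carries finitely many local systems of given rank underlying integral variations [De]. Engel and Tayou allow the curve to move, provided the monodromy is $\mathbb Q$-anisotropic [ET]. That hypothesis excludes nontrivial unipotent elements, and hence every DN operator. To my knowledge, Theorems B and C below were not known for any $N\ge4$.

### New results

**Theorem A.** *Every nondegenerate DN operator is irreducible. Its monodromy group is Zariski dense in $\mathrm{Sp}_N$ for even $N$, and in $\mathrm O_N$ for odd $N$.*

A *variation* will mean a polarized complex variation of Hodge structure. Call $L$ *Hodge* if its local system underlies a variation.

**Theorem B.** *Let $\chi$ be monic and squarefree of degree $N+1$.*

1. *There is exactly one Hodge DN operator $L_\chi$ with symbol $\chi$.*
2. *It underlies a polarized real variation of weight $N-1$ with Hodge numbers $(1,\dots,1)$.*
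3. *Conversely, consider any polarized real variation of rank $N$ on $\mathbb C\setminus S$, with $S$ finite. Suppose its local monodromy is a single unipotent Jordan block at $\infty$ and a pseudoreflection at each point of $S$. Then $|S|\ge N+1$. If equality holds, its local system is that of $L_\chi$ for $\chi=\prod_{\lambda\in S}(t-\lambda)$.*

Call $L$ *integral of degree $\le D$* if:

- its monodromy is conjugate into $\mathrm{GL}_N(\overline{\mathbb Z})$;
- the traces generate a number field of degree $\le D$;
- every Galois conjugate of the monodromy underlies a variation.

An operator underlying a polarized $\mathbb Z$-variation is integral of degree $1$.

**Theorem C.** *For all $N$ and $D$, there are only finitely many affine equivalence classes of nondegenerate DN operators of order $N$ that are integral of degree $\le D$.*

Together with B(3), this extends the finiteness in Beauville's theorem to every rank.

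Call $L$ *geometric* if, on a Zariski open set, its local system is a subquotient of $R^if_*\mathbb C$ for a smooth projective family $f$.

**Corollary D.** *A nondegenerate geometric DN operator is determined by its singular points. The entries of its matrix $A$ lie in the field generated by the coefficients of $\det(t-A)$. After an affine change of variable they are algebraic numbers.*

All three theorems fail without nondegeneracy. The D2 operator $\partial\,t^2(t-1)\partial+t+a(a+1)$ annihilates $t^{-1}{}_2F_1(-a,1+a;1;1/t)$. It is reducible for $a=0$, and it has the monodromy of the Legendre family for every $a\in\frac12+\mathbb Z$.

Theorem C is not effective. We do not address the question in [GS] about global crystallinity.

### Methods

Theorem B uses Simpson's correspondence [Si1] and his idea that a transverse filtration with stable graded Higgs bundle is unique [Si2]. Theorem C starts from Deligne's trace argument and, as in [ET], must handle degenerating curves. The main new step is to show that singular points of integral DN operators cannot collide (§§6–8). The special role of the middle Kodaira–Spencer map was exploited in weight three by Filip [Fi].

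## 2. Local theory and Theorem A

Let $\chi$ be squarefree. Let $\mathcal D(\chi)$ be the set of operators (1), self-adjoint or not, with
$$c_N=\chi,\qquad c_{N-1}=\tfrac N2\chi'.$$
The map $L\mapsto(-1)^NL^\vee$ preserves the form (1) and replaces $c_{N-1}$ by $N\chi'-c_{N-1}$. It is therefore an involution of $\mathcal D(\chi)$, whose fixed points are exactly the DN operators with symbol $\chi$. Every $L\in\mathcal D(\chi)$ is Fuchsian, with Wronskian proportional to $\chi^{-N/2}$.

Recall Frobenius's description of a regular singular point with local parameter $q$. There is a basis of solutions with leading terms $q^r\log^iq$, where $r$ is an exponent and $i$ is less than its multiplicity.

**Lemma 1.** *Let $L\in\mathcal D(\chi)$. At $\infty$ all exponents equal $1$, and the monodromy is a single unipotent Jordan block. At a root $\lambda$ of $\chi$ the exponents are $0,1,\dots,N-2$ and $N/2-1$. With $x=t-\lambda$, every solution has the form*
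$$f(x)+x^{N/2-1}\ell(x)g(x), \tag{2}$$
*where $f,g$ are holomorphic, $\ell=\log x$ for even $N$, and $\ell=1$ for odd $N$. The local monodromy $T$ is a pseudoreflection whose fixed vectors are the holomorphic solutions.*

*Proof.* The indicial equations give the exponents, and the Frobenius basis gives the assertion at $\infty$.

At $\lambda$ the companion system has a simple pole. Its residue has rank one and nonzero eigenvalue $-N/2$. No positive integer is an eigenvalue, so each vector in the kernel of the residue extends to a holomorphic solution. This gives $N-1$ independent holomorphic solutions.

The remaining Frobenius solution $y$ has leading term $x^{N/2-1}\ell(x)$. For odd $N$ this proves the lemma. For even $N$, the operator $T$ is unipotent and $T-1$ has rank one. Hence $\delta=(T-1)y/2\pi i$ is invariant, and so holomorphic, of order $m-1$. The function $y-\delta\log x$ is single-valued of at most logarithmic growth, so it is holomorphic. ∎

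*Proof of Theorem A.* Lagrange's identity $uLv-vL^\vee u=\partial[u,v]$ defines a monodromy-invariant form $Q=[\ ,\ ]$ on the solution space $V$. It is $(-1)^{N-1}$-symmetric. It is nondegenerate because its matrix on jets is antitriangular with antidiagonal entries $\pm\chi$.

By Lemma 1, an invariant solution is entire and vanishes at $\infty$, so it is zero. Also, the invariant subspaces form a chain, because the monodromy at $\infty$ is one Jordan block.

Suppose the smallest nonzero invariant subspace $W$ is proper. Then $W^\perp\ne0$, so $W\subset W^\perp$. For a finite local monodromy $T$ we have $\ker(T-1)=\operatorname{im}(T-1)^\perp$. If $T$ acted nontrivially on $W$, the line $\operatorname{im}(T-1)$ would lie in $W$. This gives $W\subset W^\perp\subset\ker(T-1)$, a contradiction. Thus $W$ consists of invariant solutions, which is impossible. Hence $V$ is irreducible.

The Zariski closure $G$ of the monodromy is therefore reductive. Its identity component contains a regular unipotent element, so it acts indecomposably, and hence irreducibly. It preserves $Q$, so it is semisimple.

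An irreducible semisimple Lie subalgebra of $\mathfrak{gl}(V)$ normalized by a pseudoreflection is $\mathfrak{sl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ [Ka, Theorem 1.4]. Thus $G^\circ=\operatorname{Aut}(Q)^\circ$. For odd $N$, the group $G$ also contains a reflection. ∎

### Orders of Wronskians

Given a Fuchsian operator of order $N$, regard a basis of solutions as the coordinates of a section $e$ of a flat bundle in a flat frame. Put
$$F_k=\langle e,\partial e,\dots,\partial^{k-1}e\rangle,\qquad \omega_k=e\wedge\dots\wedge\partial^{k-1}e,\qquad\omega_0=1.$$
For a section $s$, let $\operatorname{ord}_ps$ be the supremum of the $a$ for which its flat coordinates are $O(|q|^a)$ on sectors at $p$.

If the exponents at $p$ are real, say $r_1\le\dots\le r_N$, then
$$\operatorname{ord}_p\omega_k-\operatorname{ord}_p\omega_{k-1}=\begin{cases}r_k-(k-1),&p\ne\infty,\\ r_k+(k-1),&p=\infty,\end{cases} \tag{3}$$
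and $\omega_k$ has size $|q|^{\operatorname{ord}_p\omega_k+o(1)}$. Indeed, the Wronskian of the first $k$ Frobenius leading terms is a nonzero multiple of a power of $q$, and no other minor has lower order.

Let $\alpha_k$ be $0$, $\frac12$ or $1$ according as $k$ is less than, equal to or greater than $(N+1)/2$. Put $\varepsilon_k=\alpha_{k+1}-\alpha_k$. For $L\in\mathcal D(\chi)$, the difference (3) equals $-\alpha_k$ at each root of $\chi$, and equals $k$ at $\infty$.

## 3. Facts from Hodge theory

We index Hodge filtrations increasingly. A variation then has a Higgs bundle $E=\bigoplus E_k$ with $\theta:E_k\to E_{k+1}\otimes\Omega^1$. Write $|\cdot|$ for the Hodge norm and $H$ for the flat Hermitian form. In (H1)–(H3) the base is a punctured compact curve.

**(H1)** [Sc, Si1] On sectors at a puncture, the Hodge norm and the norm in a flat frame agree up to factors $|q|^{o(1)}$. A variation extends over a puncture with trivial monodromy.

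**(H2)** [Si1, main theorem and Theorem 8] Orders of growth make $(E,\theta)$ a parabolic logarithmic Higgs bundle. A nonzero meromorphic section $s$ has norm $|q|^{\operatorname{ord}s+o(1)}$, and generates a line subbundle of parabolic degree $\sum_p\operatorname{ord}_ps$. The Higgs bundle is polystable of degree zero and determines the local system. It is stable exactly when the local system is irreducible. Conversely, every stable graded parabolic logarithmic Higgs bundle of degree zero comes from a variation.

**(H3)** [Si1, table on p. 720] The generalized eigenspace of local monodromy for $e^{\pm2\pi ia}$ has the same dimension as the parabolic graded piece of weight $a$. (The sign convention will not matter.) On these two spaces, the logarithm of the unipotent part of the monodromy and the residue of $\theta$ have the same Jordan type.

**(H4)** [GrS] On a hyperbolic Riemann surface, let $g|dz|^2$ be the complete metric with $\partial\bar\partial\log g=2g$, where $\partial\bar\partial$ means $\partial_z\partial_{\bar z}$. Every variation of rank $N$ satisfies $|\theta|^2\le C_Ng$. Hence period maps are uniformly Lipschitz, and flat transport along a path of length $l$ changes Hodge norms by a factor at most $e^{C'_Nl}$.

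**(H5)** [Sc, 4.9 and 6.16] Let $\Phi$ be the period map of a real variation on the upper half-plane, with $\Phi(z+1)=e^{\mathcal N}\Phi(z)$ and $\mathcal N$ nilpotent. Then $e^{-z\mathcal N}\Phi(z)$ tends to a flag $F^\infty$ as $\operatorname{Im}z\to\infty$. This flag and the weight filtration of $\mathcal N$ form a mixed Hodge structure polarized by $\mathcal N$.

Finally, suppose $E_1,\dots,E_N$ are line bundles. Let $h_k$ be the squared norm of a holomorphic frame of $E_k$. Let $B_k$ be the squared norm of $\theta(\partial):E_k\to E_{k+1}$, with $B_0=B_N=0$. Then $|\theta|^2=\sum B_k$, and Griffiths's curvature formula gives the Toda system
$$\partial\bar\partial\log h_k=B_{k-1}-B_k,\qquad \partial\bar\partial\log B_k=2B_k-B_{k-1}-B_{k+1}. \tag{4}$$
The second equation holds where $B_k\ne0$.

## 4. Proof of Theorem B

Define a graded parabolic Higgs bundle $\mathbb E_\chi$ as follows. On $X_\chi$ it has a frame $e_1,\dots,e_N$, with
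$$\theta e_k=e_{k+1}\,dt\quad(e_{N+1}=0),\qquad \operatorname{ord}_\lambda e_k=-\alpha_k,\qquad\operatorname{ord}_\infty e_k=k,$$
where $\lambda$ runs over the roots of $\chi$. The field $\theta$ is logarithmic.

The summands have degrees $d_k=k-(N+1)\alpha_k$. Thus $d_k=k$ for $k\le m$, and $d_{N+1-k}=-d_k$. The total degree is zero, and
$$d_1+\dots+d_r>0\qquad(0<r<N). \tag{5}$$
The only $\theta$-invariant subbundles are $\langle e_{r+1},\dots,e_N\rangle$. So $\mathbb E_\chi$ is stable.

**Lemma 2.** *Let $L\in\mathcal D(\chi)$. Any variation on its flat bundle has Hodge filtration $F_\bullet$, up to a shift, and Higgs bundle $\mathbb E_\chi$.*

*Proof.* Index the Hodge filtration $G_\bullet$ so that $e$ is a section of $G_1$ but not of $G_0$. Transversality gives $F_k\subset G_k$. Let $\bar e_k$ be the class of $\partial^{k-1}e$ in $G_k/G_{k-1}$. Then $\theta\bar e_k=\bar e_{k+1}dt$. The nonzero classes are $\bar e_1,\dots,\bar e_r$ for some $1\le r\le N$, and
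$$|\bar e_k|=\operatorname{dist}(\partial^{k-1}e,G_{k-1})\le\operatorname{dist}(\partial^{k-1}e,F_{k-1})=|\omega_k|/|\omega_{k-1}|.$$
By (3) and (H1), these classes generate a Higgs subbundle of degree at least $d_1+\dots+d_r$. Semistability and (5) force $r=N$. Hence $G_\bullet=F_\bullet$, and the displayed inequality is an equality. This identifies the Higgs bundle with $\mathbb E_\chi$. ∎

**Uniqueness in $\mathcal D(\chi)$.** By Lemma 2 and (H2), two Hodge operators in $\mathcal D(\chi)$ have isomorphic flat bundles. Identify these bundles. By Lemma 2, the two sections $e,e'$ span the same line bundle. They have order $1$ at $\infty$ and order $0$ elsewhere. So $e'/e$ is constant, and the operators coincide.

**Existence in $\mathcal D(\chi)$.** Take the variation attached to $\mathbb E_\chi$, and view $e=e_1$ as a section of the smallest step of its Hodge filtration. Then $e,\dots,\partial^{N-1}e$ is a frame on $X_\chi$. So $e$ satisfies an equation
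$$P=\partial^N+\sum_{k<N}a_k\partial^k$$
with coefficients holomorphic on $X_\chi$. Its solutions have moderate growth, so $P$ is Fuchsian with rational coefficients.

By (H3), the monodromy is unipotent at $\infty$. At each root $\lambda$ it is a transvection for even $N$ and a reflection for odd $N$. In particular the exponents are real. Since $|\omega_k|=|e_1|\cdots|e_k|$, formula (3) shows that they are those of Lemma 1. The Wronskian has order $-N/2$ at each root and no zeros on $X_\chi$. Hence $a_{N-1}=N\chi'/2\chi$.

At $\lambda$ there are $N-1$ independent single-valued solutions $y_i$. They are holomorphic, since the exponents are nonnegative. We may choose them with distinct orders, which must then be $0,\dots,N-2$. The matrix $(\partial^ky_i)_{k\le N-2}$ is therefore invertible at $\lambda$. The equations $Py_i=0$ now show that every $a_k$ has at most a simple pole there.

Thus $\chi P$ has polynomial coefficients. Since it is Fuchsian at $\infty$ with all exponents $1$, it has the form (1). So $\chi P\in\mathcal D(\chi)$.

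**Self-adjointness.** The adjoint operator has the dual local system, so the involution $L\mapsto(-1)^NL^\vee$ preserves the Hodge property. It must fix the unique Hodge element of $\mathcal D(\chi)$. This proves part (1).

**The real structure.** The flat bundle carries the form $Q$ of §2. Lemma 2, applied to the dual variation transported by $Q$, gives $F_k^\perp=F_{N-k}$.

Define a flat antilinear map $\sigma$ by $H(u,v)=Q(u,\sigma v)$. By irreducibility, $\sigma^2$ is a scalar. This scalar is positive, because $\sigma$ preserves the line fixed by the monodromy at $\infty$. Rescale $H$ so that $\sigma^2=1$.

View the $E_k$ as the orthogonal Hodge summands. Then $\sigma F_k=\bigoplus_{i>N-k}E_i$, and hence $\sigma E_k=E_{N+1-k}$. Moreover $Q(\sigma u,\sigma v)=(-1)^{N-1}\overline{Q(u,v)}$. So $\sigma$ defines a real variation polarized by $\pm i^{N-1}Q$. This proves part (2).

**The converse.** Take a variation as in part (3). By (H3), the residue of $\theta$ at $\infty$ is a single Jordan block. Thus $E$ consists of line bundles $E_1,\dots,E_N$, and the weight has the parity of $N-1$. The polarization makes $E_k$ dual to $E_{N+1-k}$, compatibly with $\theta$.

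Choose a nonzero meromorphic section $e_1$ of $E_1$, and put $e_{k+1}=\theta(\partial)e_k$. For $k<N$, the difference $\operatorname{ord}_pe_{k+1}-\operatorname{ord}_pe_k$ equals $1$ at $\infty$ and is nonnegative on $\mathbb C\setminus S$. At a point of $S$ it is at least $-1$, with equality exactly when the graded residue $E_k\to E_{k+1}$ is nonzero. In fact it is at least $-\varepsilon_k$ there:

- For even $N$ the monodromy is a symplectic transvection. All orders are integers and the residue has rank one. By duality its nonzero component is $E_m\to E_{m+1}$.
- For odd $N$ the monodromy is an orthogonal reflection. The graded residue vanishes, and exactly one summand has orders in $\frac12+\mathbb Z$. By duality that summand is $E_{m+1}$.

Summing over all points and all $k$ gives
$$-2\deg E_1=\deg E_N-\deg E_1\ge N-1-|S|.$$
The Higgs bundle is indecomposable, hence stable, so the integer $\deg E_1$ is positive. Thus $|S|\ge N+1$.

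If $|S|=N+1$, then $\deg E_1=1$ and all the local inequalities are equalities. Choosing $e_1$ with divisor $\infty$ identifies $E$ with $\mathbb E_\chi$. Now (H2) proves part (3). ∎

**Example.** Uniqueness forces $L_\chi$ to share the symmetries of $\chi$. For $\chi=t^{N+1}-1$ this gives $(t\partial)^Nt-\partial^N$. For $\chi=t^{N+1}-t$ it gives $(t\partial)^Nt-(t\partial+\frac N2)\partial^{N-1}$.

## 5. Rigidity

**Proposition 3.** *Consider the manifold of nondegenerate DN operators with $\chi(0)=\chi(1)=0$. The locally defined monodromy map to conjugacy classes of irreducible representations is an immersion. In particular, it is locally injective.*

*Proof.* Let $L_s=L+s\dot L$, with $\dot L$ in the kernel of the differential. Choose vectors $e_s$ of basic solutions, holomorphic in $s$, whose monodromy is constant to first order. Write $e=e_0$, and let a dot denote the derivative at $s=0$. Then $\dot e$ is a single-valued section of the flat bundle of $L$. Hence
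$$\dot e=\sum_{k=0}^rp_k\partial^ke$$
for some $1\le r\le N-1$, with the $p_k$ holomorphic on $X_\chi$. We allow $p_r=0$.

The exponents at $\infty$ equal $1$ for all $s$, so the Frobenius expansions give $\operatorname{ord}_\infty\dot e\ge1$. The identity $\omega_r\wedge\dot e=p_r\omega_{r+1}$ and (3) give $\operatorname{ord}_\infty p_r\ge-r$.

Near a root $\lambda(s)$, write $e_s(\lambda(s)+x)$ in the form (2). The functions $f,g$ are recovered from $e_s$ and its continuation around $x=0$. They are therefore jointly holomorphic in $(x,s)$ for $x\ne0$, and also at $x=0$ by Cauchy's formula. So $v=\dot e+\dot\lambda\,\partial e$ again has the form (2). In particular,
$$\operatorname{ord}_\lambda\partial^iv\ge0\qquad(0\le i\le m-1).$$

Take $i=\max(0,m-r)$ and $k=r+i$, so that $m\le k\le N-1$. Let $\tilde p$ be $p_r$ if $r\ge2$, and $p_1+\dot\lambda$ if $r=1$. Then $\omega_k\wedge\partial^iv=\tilde p\,\omega_{k+1}$. Therefore
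$$\operatorname{ord}_\lambda\tilde p\ge\alpha_{k+1}>0.$$

If $r\ge2$, then $p_r$ is a polynomial of degree at most $N-1$ with $N+1$ zeros, so it vanishes. We may thus take $r=1$. Then $p_1$ is a polynomial of degree at most one, with $p_1(\lambda)=-\dot\lambda$ at every root. The roots $0$ and $1$ do not move, so $p_1=0$ and $\dot\chi=0$.

Now $\dot e=p_0e$, where $p_0$ has nonnegative order everywhere. So $p_0$ is constant, and $\dot Le=-L\dot e=0$. Since $\dot L$ has order less than $N$, it is zero. ∎

## 6. Two lower bounds

Consider the variation of $L_\chi$. The functions $B_1,\dots,B_{N-1}$ are positive on $X_\chi$, and
$$B_k=|t-\lambda|^{-2\varepsilon_k+o(1)}\ \text{ at a root }\lambda,\qquad B_k=|t|^{-2+o(1)}\ \text{ at }\infty. \tag{6}$$

For even $N$, put $Y_\chi=X_\chi$. For odd $N$, let $Y_\chi$ be the smooth affine curve $w^2=\chi(t)$. In both cases $Y_\chi$ is hyperbolic. By (H1), the pulled-back variation is defined on all of $Y_\chi$.

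**Lemma 4.** *On $Y_\chi$ we have $|\theta|^2\ge g$.*

*Proof.* We use an Ahlfors-type comparison. Let $v=\log(B_m/g)$, the logarithm of the ratio of the two conformal metrics. By (4),
$$\partial\bar\partial v\le2g(e^v-1).$$
So $\max(-v,0)$ is subharmonic away from the punctures and ramification points. By (6), it is $o(\log|q|^{-1})$ at each of these points. It therefore extends subharmonically to the compact curve, and is constant. A positive constant would contradict the differential inequality. Thus $B_m\ge g$. ∎

Call $\chi$ *normalized* if its roots lie in the closed unit disc and include $0$ and $1$. Every affine class contains a normalized symbol: send two roots at maximal distance to $0$ and $1$.

**Lemma 5.** *Fix $\beta$ with $\frac1{N+1}<\beta<\frac1N$. There is $c>0$ such that, for every normalized squarefree $\chi$,*
$$\prod_{k=1}^{N-1}B_k^{N-k}\ge c\,|\chi|^{-\beta N(N-1)}\quad\text{on }X_\chi.$$

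*Proof.* All constants below are independent of $\chi$. Choose $0<\tau<\beta(N+1)-1$ and $p>1$ with $p\beta N<1$. Put
$$f=|\chi|^{-2\beta}(1+|t|^2)^\tau.$$
Every $t$ is at distance at least $\frac12$ from $0$ or from $1$. The inequality of arithmetic and geometric means therefore gives
$$|\chi|^{-2p\beta}\le C\sum_\lambda|t-\lambda|^{-2p\beta N}.$$
Also $|\chi|\asymp|t|^{N+1}$ for $|t|\ge2$. Hence $\|f\|_{L^p}$ and $\int f\log(2+|t|^2)$ are bounded above, and $\int f$ is bounded below.

Define
$$\varphi(t)=\frac{\tau}{\int f}\int\log|t-s|^2f(s)\,dA(s).$$
Hölder's inequality and the bound $|t-s|^2\le(1+|t|^2)(1+|s|^2)$ give
$$-C\le\varphi\le\tau\log(1+|t|^2)+C.$$
Moreover $\partial\bar\partial\varphi=\pi\tau f/\int f$. So, for a small constant $a>0$, the function $\tilde g=a|\chi|^{-2\beta}e^\varphi$ satisfies $\partial\bar\partial\log\tilde g\ge2\tilde g$ on $X_\chi$.

Let $M$ be the Cartan matrix of type $A_{N-1}$, and put $b_k=k(N-k)$. The entries of $M^{-1}$ are positive, and
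$$(Mb)_k=2,\qquad (M^{-1}\varepsilon)_k=\tfrac12\min(k,N-k),\qquad (M^{-1})_{1k}=(N-k)/N.$$
Define functions $W_1,\dots,W_{N-1}$ by $(MW)_k=\log\bigl(B_k/(b_k\tilde g)\bigr)$. By (4),
$$\partial\bar\partial W_k\le B_k-b_k\tilde g. \tag{7}$$

At a root $\lambda$, formula (6) gives
$$W_k=\tfrac12\bigl(\min(k,N-k)-\beta b_k+o(1)\bigr)\log|t-\lambda|^{-2}\longrightarrow+\infty.$$
At $\infty$ every ratio $B_k/\tilde g$ tends to $+\infty$, by the choice of $\tau$. So $W_k\to+\infty$ there too.

Hence $W_k(t)/b_k$ attains its minimum $\mu$ over all $k$ and all $t\in X_\chi$. At a minimizing pair we have $(MW)_k\le2\mu$. If $\mu<0$, then (7) gives $\partial\bar\partial W_k<0$ at a minimum, which is impossible. Thus $W_1\ge0$. Since $\tilde g\ge c|\chi|^{-2\beta}$, the lemma follows. ∎

## 7. Long annuli with fixed unipotent monodromy

Fix a real polarized space $(V_{\mathbb R},Q)$ and its period domain $\Omega$ for Hodge numbers $(1,\dots,1)$. Write $y=\operatorname{Im}z$. The strip $S_R=\{0<y<R\}$ has hyperbolic metric
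$$g_R=\frac{\pi^2}{4R^2\sin^2(\pi y/R)}.$$

**Proposition 6.** *Fix a unipotent element $e^{\mathcal N}\in\operatorname{Aut}(V_{\mathbb R},Q)$. There is no sequence of period maps $\Phi_n:S_{R_n}\to\Omega$ with $R_n\to\infty$ such that*

- *$\Phi_n(z+1)=e^{\mathcal N}\Phi_n(z)$;*
- *the points $\Phi_n(i)$ lie in a compact set;*
- *$|\theta_n|^2\ge g_{R_n}$.*

*Proof.* Suppose such a sequence exists. By (H4), a subsequence converges to a period map $\Phi$ on the upper half-plane. Let $F^\infty$ be its limit flag. We will show that $\Phi_n$ behaves like a cusp along almost all of the strip, which contradicts the lower bound near the far edge.

For a flag $F$, put
$$\mathcal L(F)=\bigotimes_{k<N}\det F_k\ \subset\ \bigotimes_{k<N}\textstyle\bigwedge^kV.$$
This embeds the flag variety in a projective space. The line $\mathcal L$ is the smallest step of the Hodge filtration of the tensor variation. By (4), every holomorphic frame $w$ of $\mathcal L(\Phi_n)$ satisfies
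$$|w|^2=|H(w,w)|,\qquad-\partial\bar\partial\log|w|^2=|\theta_n|^2. \tag{8}$$

We need two consequences of (H5).

(a) Deligne's splitting gives a grading $V=\bigoplus V_k$ that splits $F^\infty$ and satisfies $\mathcal NV_k\subset V_{k+1}$.

(b) Let $\xi$ span $\mathcal L(F^\infty)$, and let $\nu\ge0$ be maximal with $\mathcal N^\nu\xi\ne0$. Then $H(\mathcal N^\nu\xi,\xi)\ne0$. Indeed, $\xi$ spans a piece $I^{p,q}$ of the limit tensor structure with $p$ maximal. It is therefore primitive, and the polarization gives the claim.

**Step 1: frames of polynomial size.** Write $R=R_n$. Constants are independent of $n$. On the cylinder $\{1\le y\le R-1\}/\mathbb Z$, solve $-\partial\bar\partial\phi_n=|\theta_n|^2$ with zero boundary values. By (H4) and the maximum principle,
$$0\le\phi_n\le\tfrac12C_N\log\bigl(g_R(i)/g_R(z)\bigr)\le C_N\log y.$$

By (8), the metric $e^{-\phi_n}|\cdot|^2$ on $\mathcal L(\Phi_n)$ is flat. So there is a holomorphic frame $w_n$ on $1<y<R-1$ with
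$$|w_n|^2=e^{\phi_n},\qquad w_n(z+1)=e^{2\pi ia_n}e^{\mathcal N}w_n(z),\qquad -\tfrac12\le a_n\le\tfrac12.$$

Put $\psi_n=e^{-z\mathcal N}w_n$. For $0\le\operatorname{Re}z\le1$ and $2\le y\le R-2$, the hyperbolic distance from $i$ to $z$ is at most $C\log y$. Hence (H4) gives, in a fixed norm,
$$y^{-C}\le\|\psi_n(z)\|\le y^C. \tag{9}$$
By periodicity this holds for every value of $\operatorname{Re}z$.

**Step 2: the untwisted flag is almost constant.** Expand
$$\psi_n=\sum_{j\in\mathbb Z}\xi_{n,j}\,e^{2\pi i(j+a_n)z}.$$
Estimate the coefficients with $j>0$ on $y=2$, and those with $j<0$ on $y=R-2$. For $3\le y\le R-3$, the terms with $j\ne0$ sum to
$$O\bigl(e^{-\pi y}+R^Ce^{-\pi(R-y)}\bigr).$$
By (9) at $y=R/2$, we have $\xi_{n,0}\ne0$ for large $n$. With $\Psi_n=e^{-z\mathcal N}\Phi_n$, it follows that
$$\operatorname{dist}\bigl(\mathcal L(\Psi_n(z)),[\xi_{n,0}]\bigr)\le Cy^C\bigl(e^{-\pi y}+R^Ce^{-\pi(R-y)}\bigr). \tag{10}$$
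Letting first $n\to\infty$ and then $y\to\infty$ shows that $[\xi_{n,0}]\to[\xi]$.

Fix $0<\delta<\frac12$, and restrict to $\delta R\le y\le(1-\delta)R$. Call a quantity *negligible* if it is $O(e^{-cR})$ on this region for some $c>0$. By (10), $\Psi_n\to F^\infty$ uniformly there. So we can write
$$\Psi_n(z)=u_n(z)F^\infty,$$
where $u_n$ is holomorphic, $u_n-1$ strictly raises the grading in (a), and $u_n\to1$ uniformly. Apply (10) with $\delta/2$ in place of $\delta$, together with Cauchy's estimate. This shows that $u_n'$ is negligible.

**Step 3: transversality.** Since $\Phi_n=e^{z\mathcal N}u_nF^\infty$ is horizontal, the endomorphism
$$u_n^{-1}\mathcal Nu_n+u_n^{-1}u_n'$$
has no components of degree $\ge2$. By (a), $\mathcal N$ has degree one, and $u_n^{-1}\mathcal Nu_n-\mathcal N$ has only components of degree $\ge2$. Hence $[\mathcal N,u_n]$ is negligible.

Now use the frame $w=e^{z\mathcal N}u_n\xi$. Since $e^{2iy\mathcal N}$ is polynomial in $y$, we get
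$$|w|^2=|H(e^{2iy\mathcal N}u_n\xi,u_n\xi)|=|H(u_ne^{2iy\mathcal N}\xi,u_n\xi)|+\text{negligible}.$$
By (b), this equals $(\kappa+o(1))y^\nu$ uniformly on our region, for a constant $\kappa>0$.

Rescale by $z=R\zeta$, and put $\eta=\operatorname{Im}\zeta$. Then $\log|w|^2-\nu\log R$ converges uniformly to $\log\kappa+\nu\log\eta$. Pass to the limit of distributions in (8), using $|\theta_n|^2\ge g_R$. We obtain
$$\frac{\nu}{4\eta^2}\ge\frac{\pi^2}{4\sin^2\pi\eta}\qquad(\delta<\eta<1-\delta).$$
The integer $\nu$ does not depend on $\delta$. Letting $\delta\to0$ and $\eta\to1$ gives a contradiction. ∎

## 8. Proofs of Theorem C and Corollary D

Suppose $L_1,L_2,\dots$ are pairwise inequivalent, nondegenerate, and integral of degree $\le D$. Take their symbols $\chi_n$ normalized. By Theorem B, $L_n=L_{\chi_n}$. We pass to subsequences freely.

We may assume $\chi_n\to\chi$. Since $\chi(0)=\chi(1)=0$, every root of $\chi$ has multiplicity at most $N$. Fix $t_0\in X_\chi$ and put $\Pi=\pi_1(X_\chi,t_0)$. Each compact subset of $X_\chi$ lies in $X_{\chi_n}$ for large $n$. Restriction to a compact deformation retract therefore gives representations $\rho_n$ of $\Pi$.

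**Step 1: the limit is irreducible.** Identify the polarized real Hodge structures at $t_0$ with a fixed one. By (H4), we may assume that the $\rho_n$ converge to a representation $\rho$ and that the period maps converge locally uniformly. The limit is a real variation on $X_\chi$.

By Lemma 5, all its functions $B_1,\dots,B_{N-1}$ are positive. Its Higgs bundle is therefore indecomposable, and hence stable. By (H2), $\rho$ is irreducible.

**Step 2: we may assume $\rho_n=\rho$.** This is Deligne's argument. A fixed loop $\gamma\in\Pi$ has bounded hyperbolic length in $X_{\chi_n}$. Apply (H4) to the Galois conjugates of the monodromy. The algebraic integers $\operatorname{tr}\rho_n(\gamma)$ have degree $\le D$ and uniformly bounded conjugates. They take finitely many values, so they eventually equal $\operatorname{tr}\rho(\gamma)$.

The traces of a fixed finite subset of $\Pi$ determine the character of any representation of rank $N$ [Pr]. Since $\rho$ is irreducible, for large $n$ we have $\rho=s_n\rho_ns_n^{-1}$ with $s_n$ real.

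Normalize $\|s_n\|=1$. Any limit of the $s_n$ commutes with $\rho$, so it is a nonzero scalar. After rescaling we may assume $s_n\to1$. By irreducibility, $s_n$ multiplies $Q$ by a scalar tending to $1$. A further rescaling makes it preserve $Q$. Applying $s_n$, we arrange that $\rho_n=\rho$, and the period maps still converge.

**Step 3: $\chi$ is squarefree.** Suppose a root has multiplicity $r\ge2$. Let $\gamma\in\Pi$ be a simple loop around this root alone. In $X_{\chi_n}$ it is freely homotopic to the core of an annulus whose modulus tends to infinity. So the infimum $l_n$ of hyperbolic lengths in its class tends to zero.

The eigenvalues of $\rho(\gamma)=\rho_n(\gamma)$ are nonzero algebraic integers. By (H4), all their conjugates have modulus at most $e^{C'_Nl_n}$, for every large $n$. By Kronecker's theorem they are roots of unity. Choose an even $p>0$ such that $\rho(\gamma^p)=e^{\mathcal N}$ is unipotent.

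The loop $\gamma^p$ lifts to a closed loop in $Y_n=Y_{\chi_n}$. This lift is neither trivial nor freely homotopic into a puncture. To see this, choose standard generators $x_1,\dots,x_{N+1}$ of $\pi_1(X_{\chi_n})$ with $\gamma$ conjugate to $x_1\cdots x_r$. For odd $N$, impose the relations $x_j^2=1$; the resulting group contains $\pi_1(Y_n)$ with index two. Since $2\le r\le N$, the word $(x_1\cdots x_r)^p$ is nonempty, cyclically reduced, and omits a generator. So it is not conjugate to any power of $x_1\cdots x_{N+1}$.

The cover of $Y_n$ associated with this loop is therefore an annulus $S_{R_n}/\mathbb Z$. Its core has length at most $pl_n$, so $R_n\to\infty$. The variation pulls back to a period map with $\Phi_n(z+1)=e^{\mathcal N}\Phi_n(z)$. By Lemma 4, $|\theta_n|^2\ge g_{R_n}$.

Let $z_n=iy_n$ be the lifted base point. After replacing $z$ by $iR_n-z$ and $\gamma$ by $\gamma^{-1}$ if necessary, we have $y_n\le R_n/2$.

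The distance from $z_n$ to $z_n+1$ is bounded above, because $\gamma^p$ has bounded length. It is also bounded below by a positive constant. Indeed, a noncontractible loop at the base point must leave the lift of a fixed small disc around $t_0$. On that disc the hyperbolic metrics of the $Y_n$ are uniformly bounded below, by (H4) and Step 1.

These two bounds keep $y_n$ in a compact subset of $(0,\infty)$. Since $\Phi_n(z_n)$ converges, the points $\Phi_n(i)$ lie in a compact set. This contradicts Proposition 6.

**Step 4: conclusion.** As $\chi$ is squarefree, $\rho_n=\rho$ is the full monodromy representation of $L_n$.

Near $t_0$, choose holomorphic frames $v_n$ of the lines $F_1$, converging to a frame $v$ for the limit variation. The Wronskian of $v$ does not vanish, because all the limiting $B_k$ are positive. The solution vector of $L_n$ is $f_nv_n$, where, after scaling by a constant,
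$$f_n^N\operatorname{Wr}(v_n)=\chi_n^{-N/2}.$$
With consistent choices of roots, the solution vectors converge, and the limit has nonzero Wronskian. So the $L_n$ converge to a nondegenerate DN operator.

They all have the same monodromy. By Proposition 3 they coincide for large $n$. This contradiction proves Theorem C. ∎

*Proof of Corollary D.* Let $L$ be nondegenerate and geometric. On a Zariski open set, its local system is an irreducible summand of a polarized $\mathbb Z$-variation. So it is defined over the algebraic integers. Its Galois conjugates are also summands, and so underlie variations [De, 1.13]. These extend to $X_\chi$ by (H1). Hence $L$ is integral of some degree, and $L=L_\chi$.

The group $\operatorname{Aut}(\mathbb C)$ acts on the coefficients of operators. It preserves geometric DN operators, because the algebraic Gauss–Manin connection commutes with change of base field. By Theorem B, an automorphism fixing $\chi$ fixes $L$. Thus the coefficients of $L$ lie in the field generated by those of $\chi$. The entries of $A$ are polynomials over $\mathbb Q$ in the coefficients of $L$ [GS, 2.5], so they lie in the same field.

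Finally, by Theorem C, the nondegenerate geometric DN operators with $\chi(0)=\chi(1)=0$ form a countable set. This set is stable under $\operatorname{Aut}(\mathbb C)$. A transcendental number has an uncountable orbit, so all their coefficients are algebraic. ∎
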